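\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\PF}{\noindent{\bf Proof:~~~}}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\zero}{{\bf 0}}

\title{Feasibility at Type Three Depends on the Model of Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For functions, and for functionals of type two, the usual models of computation
agree on the meaning of polynomial time. At type three they still compute the
same total functionals, by a theorem of Normann. We show that they no longer
agree on polynomial time.

We define a total functional $\Psi(F,x)$ of type three which an oracle Turing
machine computes in polynomial time from any decision tree for $F$. A program
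with one assignable variable, or with one exception, does the same. Every
sequential purely functional program for $\Psi$, however, makes exponentially
many calls to $F$. The bound is unconditional. It allows unlimited computation
between calls, it allows lazy evaluation and memo tables, and it is attained on
short programs for the constant zero functional. We also show that one
exponential always suffices, and that adding $\Psi$ to the basic feasible
functionals produces nothing new at type two.
\end{abstract}

\section{Introduction}

\subsection{Feasible Functionals and Their Models}

Cobham \cite{Cob} proved that the polynomial time functions are generated from a
few initial functions by composition and limited recursion on notation. The
class owes much of its authority to the fact that all standard sequential models
of computation define it. The situation one type higher is similar. Adding the
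application functional to the initial functions gives the {\em basic feasible
functionals} of type two \cite{Meh,Tow}.

Let $|x|$ be the binary length of $x$, and let $|f|(e)=\max_{|y|\le e}|f(y)|$
for $f:\N\to\N$. A {\em second order polynomial} is a term built from numerals
and lengths $|x|$ by addition, multiplication and application of norms $|f|$.

\medskip
\noindent{\bf Theorem} (Kapron and Cook \cite{KC}; Ignjatovic and Sharma
\cite{IS}):~~{\sl A functional of type two is basic feasible if and only if an
oracle Turing machine computes it in time bounded by a second order polynomial.
This holds whether a query costs the length of its answer or a single step.}
\medskip

Ignjatovic and Sharma offered their results as evidence that feasibility at type
two has been correctly defined. Royer \cite{Roy} gave evidence of another kind:
a machine gains nothing if it may watch the computations of its argument, as
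long as it does not see the program text.

Above type two there are several candidates. Cook and Urquhart \cite{CU} closed
the basic feasible functionals under the typed $\lambda$-calculus, obtaining the
system ${\rm PV}^\omega$, and Seth \cite{Seth} gave machines for it. Irwin,
Kapron and Royer \cite{IKR} found apparently feasible functionals of type three
outside this class. F\'er\'ee \cite{Fer} proposed a definition based on game
semantics.

Behind the choice of a class lies the question whether polynomial time at type
three is independent of the model at all. An argument $F$ of type two can be
used in two ways. A purely functional program, such as a term of PCF, applies
$F$ to procedures and receives the values. A machine with memory can also note
which questions $F$ puts to those procedures. For the computability of total
functionals the difference is immaterial, as Cook \cite{Cook} and Berger had
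conjectured.

\medskip
\noindent{\bf Theorem} (Normann \cite{Nor}):~~{\sl If a total continuous
functional has a computable representative among the partial continuous
functionals, then it has one which is definable in PCF.}
\medskip

We prove that the polynomial time analogue of this theorem is false at type
three, and that the gap is exponential.

\subsection{Machines and Pure Programs}

We consider functionals $\Phi(F,x)$, where $x\in\N$ and
$F:\N\times\N^\N\to\N$ is continuous. For the machine model, $F$ is presented by
an ordinary type one oracle.

\begin{definition}{\sl
A {\em tree} $\alpha$ assigns a {\em question} $?y$ or an {\em answer} $!v$ to
each of its {\em nodes}. The nodes are the {\em roots} $\langle u\rangle$ for
$u\in\N$, and the extensions by one number of nodes which carry a question. The
{\em dialogue} of $\alpha$ with $(u,g)$ starts at $\langle u\rangle$, appends
$g(y)$ at a question $?y$, and stops at an answer. We require that every
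dialogue stops and that none repeats a question. If the answer is always
$F(u,g)$, then $\alpha$ is a {\em tree for} $F$.

A dialogue with answer $v$ has {\em length} $|v|+1+\sum(|y|+|g(y)|+1)$, where
the sum is over its questions. The {\em size} $\|\alpha\|(a,\ell)$ is the
greatest length of a dialogue with $|u|\le a$ and $|g|\le\ell$ pointwise.
}\end{definition}

The functionals which have trees are exactly the continuous ones, and the size
is finite by K\"onig's Lemma. This measure is adapted from \cite{BK,Fer}.

\begin{definition}{\sl
{\em Third order polynomials} are built from numerals and number variables by
addition, multiplication and the operation $\|\alpha\|(P,\lambda e.Q)$. The
functional $\Phi$ is {\em computable in polynomial time on trees} if an oracle
Turing machine, given $x$ and any tree $\alpha$ for $F$, computes $\Phi(F,x)$
within $P(\|\alpha\|,|x|)$ steps for a third order polynomial $P$.
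}\end{definition}

The machine may inspect roots, and extensions of nodes at which it has found a
question. It pays for the length of what it reads. Its output must depend only
on $F$ and $x$, not on the tree.

Since we prove a lower bound for the second model, we define it generously.

\begin{definition}\label{pure}{\sl
A {\em pure program} has a set $\cal C$ of {\em calls}, disjoint from $\N$. A
{\em procedure} is a partial function from finite sequences of numbers to
${\cal C}\cup\N$. The program specifies a main procedure $p_x$ for every input
$x$. For every call $c$ it specifies a number $u_c$ and procedures $p_{c,y}$,
$y\in\N$.

To {\em run} a procedure on a tree $\alpha$, apply it to the empty sequence. If
it gives a number, return that number. If it gives a call, execute the call,
append the answer to the sequence, and apply the procedure again. To {\em
execute} $c$, conduct the dialogue of $\alpha$ from $\langle u_c\rangle$,
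replying to each question $?y$ with the result of running $p_{c,y}$.

The program {\em computes} $\Phi$ if $p_x$ returns $\Phi(F,x)$ on every tree for
$F$. Its {\em cost} on $(\alpha,x)$ is the number of {\em distinct} calls which
are executed, at any depth, during this run.
}\end{definition}

These are the nested sequential procedures, or innocent well-bracketed
strategies, which interpret PCF at this type \cite{LN}, with $u$ evaluated
first. For a PCF term one takes as calls the pairs $(u,G)$, where $G$ is a term
passed to $F$, and $p_{c,y}$ describes the evaluation of $G\,y$. The depth of
nesting is unrestricted, and the procedures need not be computable. Lazy
evaluation and memo tables save time by not executing a call again, and our cost
charges nothing for repetitions. The one real restriction is that $p_{c,y}$
always starts afresh: it does not know which other questions have been asked.

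\subsection{The Gap between the Models}

For a finite $S\subseteq\N$, let $\zeta_S$ be the tree which, at every root,
asks the questions in $S$ in increasing order and then answers $0$. It is a tree
for the constant zero functional. Our main result is the following.

\medskip
\noindent{\bf Theorem} (\ref{fast}, \ref{slow}):~~{\sl There are a total
functional $\Psi(F,x)$ with values in $\{0,1\}$ and a polynomial $p$ such that:
\begin{enumerate}
\item $\Psi$ is computable in polynomial time on trees.
\item For every pure program computing $\Psi$ and every sufficiently long $x$,
there is a set $S$ of at most $p(|x|)$ numbers, each of length at most $p(|x|)$,
such that the cost on $(\zeta_S,x)$ is at least $2^{|x|}$.
\end{enumerate}}

The machine in the first part only evaluates $F$ and lists the questions which
$F$ puts to the zero function. A program with one assignable variable obtains
this list by passing a procedure which records its argument and returns $0$. A
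program with one exception obtains it by raising the exception at each new
question. Thus the theorem also separates these languages from their purely
functional fragments. Two further results show that the gap is as large as it
can be, and that $\Psi$ preserves feasibility at the lower types.

\medskip
\noindent{\bf Theorem} (\ref{simul}):~~{\sl If a machine computes $\Phi$ on
trees in time $T(\alpha,x)$, then a pure program computes $\Phi$ at cost
$2^{O(T(\alpha,x))}$.}

\medskip
\noindent{\bf Theorem} (\ref{cons}):~~{\sl Every functional of type at most two
which is definable in ${\rm PV}^\omega$ from $\Psi$ is basic feasible.}
\medskip

The closest earlier comparisons known to us give logarithmic factors. Pippenger
\cite{Pip} separated pure from impure Lisp by such a factor on an on-line
problem, and Bird, Jones and de Moor \cite{BJM} showed that lazy evaluation
removes it for that problem. Hillerstr\"om, Lindley and Longley \cite{HLL}
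proved that a counting problem of type three takes time $O(2^n)$ with effect
handlers and $\Omega(n2^n)$ in PCF. Longley \cite{Lon} gave functionals on {\em
partial} arguments which are computable with state and are not definable in PCF
at all. In contrast, $\Psi$ is total and is definable in PCF by exhaustive
search.

Our lower bound concerns sequential programs and says nothing about parallel
operators. In terms of the length $s$ of a list of $S$ it is
$2^{s^\varepsilon}$, for a constant $\varepsilon>0$ which we have not tried to
optimize.

\subsection{Proof Techniques}

The functional $\Psi$ asks whether a {\em witness} exists. A witness is a
polynomial $f$ over a finite field. The definition forces every tree for $F$ to
ask, of the zero function, questions which contain short lists of values of $f$.
We call these lists {\em windows}. The tree may hide them among irrelevant
questions, and the machine must recover $f$ from the mixture.

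No single window length will do. A large tree can ask about all short windows,
which then tell the machine nothing. A few long windows, on the other hand,
would reveal $f$ to a pure program. We therefore use all lengths $r$, and put
the windows of length $r$ at a root whose name contains $r$ coefficients of $f$.
The machine tries all such roots. It needs a large $r$ only when the tree is
large, and then it has the time. The recovery step is the algorithm for folded
Reed--Solomon codes of Guruswami and Rudra \cite{GR}, in the form used by
Guruswami, Umans and Vadhan \cite{GUV}. Such codes were used for a different
separation, in quantum computing, by Yamakawa and Zhandry \cite{YZ}.

A pure program facing a small tree cannot afford to guess the roots with long
windows. It learns a short window only by being asked about it, so it gains one
window for each level of nesting. Since any few windows are independent, it
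cannot tell at first which combinations of questions are irrelevant. To make
this precise for programs which share their work, we use a closure operation in
the manner of Razborov's method of approximations \cite{Raz}, with a
probabilistic closure rule as in Rossman \cite{Ros}. The exponential simulation
is Normann's construction \cite{Nor}, arranged so that its calls can be counted.

\section{The Functional $\Psi$}\label{psi}

Let $n=|x|\ge2$; for shorter $x$ we put $\Psi(F,x)=0$. Let
\[
k=n(n+1),\qquad m=k^3,\qquad q=\mbox{the least power of $2$ above }k^5 .
\]
Thus $k^5<q\le k^6$. A representation of $\Fq$ and a generator $\gamma$ of its
multiplicative group can be found by search in time polynomial in $n$. Let
$\Omega$ be the set of polynomials over $\Fq$ of degree less than $k$.

For $1\le r\le k$ and $1\le j\le m$ put $b_{r,j}=\gamma^{((r-1)m+j-1)k}$. The
{\em windows} of $f\in\Omega$ are
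\[
W_{r,j}(f)=\bigl(f(b_{r,j}),f(\gamma b_{r,j}),\ldots,
f(\gamma^{r-1}b_{r,j})\bigr)\in\Fq^{\,r}.
\]
The exponents of $\gamma$ which occur here are distinct and smaller than $k^5$.
Hence all the evaluation points of all the windows are distinct and nonzero.

Using a fixed polynomial time coding of tuples by positive numbers, put
\[
y_{r,j}(f)=\langle r,j,W_{r,j}(f)\rangle,\qquad
u_r(f)=\langle r,\,f\bmod X^r\rangle,
\]
and let $\hat f>0$ be the code of $f$. All numbers of these forms have length at
most $w=w(n)$, for a fixed polynomial $w$. Let $\zero$ be the zero function, and
let $\delta_{r,j,f}$ be the function with value $\hat f$ at $y_{r,j}(f)$ and
value $0$ elsewhere.

\begin{definition}{\sl
A polynomial $f\in\Omega$ is a {\em witness} for $F$ if
\[
F(u_r(f),\delta_{r,j,f})\ne F(u_r(f),\zero)
\qquad\mbox{for all }1\le r\le k,\ 1\le j\le m.
\]
We put $\Psi(F,x)=1$ if $F$ has a witness, and $\Psi(F,x)=0$ otherwise.
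}\end{definition}

The definition mentions only finitely many values of $F$, so $\Psi$ is total and
extensional. We need two properties of windows.

\begin{lemma}\label{indep}{\sl
Let $I$ be a set of $n$ pairs $(r,j)$ with $r\le n$. For $f$ uniformly
distributed in $\Omega$, the windows $W_{r,j}(f)$, $(r,j)\in I$, and the residue
$f\bmod X^n$ are independent and uniformly distributed.
}\end{lemma}
\PF These data are the residues of $f$ modulo $X^n$ and modulo at most $n^2$
distinct polynomials $X-b$ with $b\ne0$. The moduli are pairwise coprime and
their degrees add up to at most $k$. The claim follows from the Chinese
Remainder Theorem.\qed

The next lemma is a case of the argument of \cite{GR,GUV}, and we include its
proof. It uses Berlekamp's theorem \cite{Ber} that the roots of a nonzero
polynomial of degree $\Delta$, in an explicitly given field with $2^e$ elements,
can be found deterministically in time polynomial in $\Delta$ and $e$.

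\begin{lemma}\label{list}{\sl
Let $1\le r\le k$, and let $E\subseteq\Fq^{\,r}$ have fewer than $k^r$ elements.
In time polynomial in $q^r$ one can compute a list of at most $q^r$ elements of
$\Omega$ which contains every $f$ such that $W_{r,j}(f)\in E$ for all $j\le m$.
}\end{lemma}
\PF By linear algebra, find a nonzero polynomial $Q$ in $r$ variables, of degree
less than $k$ in each, which vanishes on $E$. Suppose that $W_{r,j}(f)\in E$ for
all $j$. Then
\[
Q\bigl(f(X),f(\gamma X),\ldots,f(\gamma^{r-1}X)\bigr)
\]
has degree at most $r(k-1)^2<m$ and vanishes at $b_{r,1},\ldots,b_{r,m}$. So it
is the zero polynomial.

Let $\xi$ be a root of $X^{q-1}-\gamma$. Then $\xi^{q^i}=\gamma^i\xi$, so $\xi$
has $q-1$ distinct conjugates over $\Fq$. Therefore $X^{q-1}-\gamma$ is
irreducible, and $f$ is determined by $f(\xi)$. Moreover
$f(\xi)^{q^i}=f(\gamma^i\xi)$, so $f(\xi)$ is a root of
\[
Q^*(Z)=Q\bigl(Z,Z^q,\ldots,Z^{q^{r-1}}\bigr).
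\]
Since $k\le q$, distinct monomials of $Q$ give distinct powers of $Z$. Thus
$Q^*$ is nonzero and has degree less than $q^r$. Find its roots in $\Fq(\xi)$,
and list those which have the form $f(\xi)$ with $f\in\Omega$.\qed

\section{Pure Programs and Their Graphs}

We first prove a combinatorial lemma, which is the core of the lower bound.
Consider a directed graph with a set of {\em initial} vertices and with labelled
edges. For a set $S$ of labels, let $N(S)$ be the set of vertices reachable from
initial vertices along edges with labels in $S$. Some vertices may carry a {\em
guess}, which is a single element of a set $\Lambda$.

\begin{lemma}\label{graph}{\sl
Let $1\le t\le M$. Suppose that the set $Y$ of labels is the disjoint union of
finite sets $Y_1,\ldots,Y_M$, and that $\Lambda$ is finite with
$|\Lambda|\ge(4M)^t$. Let $\Omega$ be a finite nonempty set with maps
$y_i:\Omega\to Y_i$ and $z:\Omega\to\Lambda$, and put
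$S_f=\{y_1(f),\ldots,y_M(f)\}$. Assume that:
\begin{enumerate}
\item[(a)] for uniformly random $f\in\Omega$ and every set $I$ of $t$ indices,
$z(f)$ and the $y_i(f)$, $i\in I$, are independent and uniformly distributed;
\item[(b)] for every $f$, some vertex in $N(S_f)$ has the guess $z(f)$.
\end{enumerate}
Put $H=4^t|\Omega|(|Y|+1)^t$ and $K=\lceil2t\ln H\rceil+1$. Then there is a set
$S\subseteq Y$ with $|S|\le4M^2(K+1)$ and $|N(S)|\ge4^t/3$.
}\end{lemma}
\PF Suppose instead that $|N(S)|\le B$ whenever $|S|\le4M^2(K+1)$, where
$B<4^t/3$. Let $V=\bigcup_fN(S_f)$. Call a set of labels {\em small} if it has
at most $t$ elements. There are at most $H$ pairs $(A,v)$ with $A$ small and
$v\in V$.

Put $d=4M$. A {\em random sample} $Z$ consists of $d$ independent uniform draws
from each $Y_i$. We also write $Z$ for the set of labels drawn. Define ``$A$
{\em forces} $v$'' to be the least relation between small sets and elements of
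$V$ which is closed under the following rules.
\begin{enumerate}
\item[(F1)] The empty set forces every initial vertex.
\item[(F2)] If $A$ forces $v$, an edge labelled $y$ leads from $v$ to $v'\in V$,
and $A\cup\{y\}$ is small, then $A\cup\{y\}$ forces $v'$.
\item[(F3)] If, with probability at least $1/(2t)$, some small subset of
$A\cup Z$ forces $v$, then $A$ forces $v$.
\end{enumerate}

\noindent{\bf Claim 1:}~~There is a set $S_0$ of at most $4M^2K$ labels such
that $v\in N(S_0\cup A)$ whenever $A$ forces $v$.

\smallskip
Generate the relation by adding one pair at a time. When $(A,v)$ is added by
(F3), associate with it the event that $A\cup Z$ includes a set $A'$ for which
$(A',v)$ was added earlier. This event has probability at least $1/(2t)$. There
are at most $H$ such events, and $He^{-K/(2t)}<1$. Hence there are samples
$Z_1,\ldots,Z_K$ such that each event holds for at least one of them. Let $S_0$
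be their union.

The claim now follows by induction on the order of generation. Rules (F1) and
(F2) are immediate. For (F3) we have an earlier pair $(A',v)$ with
$A'\subseteq A\cup S_0$, and so $v\in N(S_0\cup A')\subseteq N(S_0\cup A)$. This
proves Claim~1.

\smallskip
Call a set $A$ {\em critical} if $|A|=t$ and $A$ forces a vertex which no proper
subset of $A$ forces. Choose one such vertex $v(A)$. For a set $I$ of $t$
indices, let $\beta_I$ be the probability that independent uniform elements of
the sets $Y_i$, $i\in I$, form a critical set.

\smallskip
\noindent{\bf Claim 2:}~~$\beta_I\le2B/d^t$.

\smallskip
Take a random sample $Z$. Each $\kappa\in\{1,\ldots,d\}^I$ selects a set
$A_\kappa$, consisting of the $\kappa_i$-th draw from $Y_i$ for each $i\in I$.
Let $Z_{\kappa,i}$ be the set of labels obtained in all draws of $Z$ other than
the $\kappa_i$-th draw from $Y_i$. Call $\kappa$ {\em good} if $A_\kappa$ is
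critical and, for every $i\in I$, no small subset of $Z_{\kappa,i}$ forces
$v(A_\kappa)$.

Fix $\kappa$ and condition on $A_\kappa=A$, where $A$ is critical. Let $a_i$ be
the element of $A$ in $Y_i$. Then $Z_{\kappa,i}=(A\setminus\{a_i\})\cup Z'$,
where $Z'$ comes from the unselected draws. These draws are still independent
and uniform, so $t$ fresh draws complete them to a random sample. The set
$A\setminus\{a_i\}$ does not force $v(A)$. By (F3), therefore, the probability
that a small subset of $Z_{\kappa,i}$ forces $v(A)$ is less than $1/(2t)$.
Summing over $i$, we see that $\kappa$ is good with conditional probability at
least $1/2$. Hence the expected number of good $\kappa$ is at least
$d^t\beta_I/2$.

Now let $\kappa$ and $\kappa'$ be good, with $\kappa_i\ne\kappa'_i$. Then
$A_{\kappa'}\subseteq Z_{\kappa,i}$, so $A_{\kappa'}$ does not force
$v(A_\kappa)$. It does force $v(A_{\kappa'})$, so these two vertices differ. By
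Claim~1, all the vertices $v(A_\kappa)$ lie in $N(S_0\cup Z)$. Thus there are
never more than $B$ good $\kappa$, which proves Claim~2.

\smallskip
Write $y_I(f)=\{y_i(f):i\in I\}$. We show that for every $f$ there is a set $I$
of $t$ indices such that
\begin{enumerate}
\item[(i)] $y_I(f)$ is critical, or
\item[(ii)] some vertex in $N(S_0\cup y_I(f))$ has the guess $z(f)$.
\end{enumerate}
By (b) there is a path $v_0,\ldots,v_e$ with labels in $S_f$, from an initial
vertex to a vertex with the guess $z(f)$. Let $\mu_j$ be the least size of a
subset of $S_f$ which forces $v_j$, or $\infty$ if there is none. Then
$\mu_0=0$, and by (F2) we have $\mu_{j+1}\le\mu_j+1$ whenever $\mu_j<t$. If some
$\mu_j$ equals $t$, we get (i). Otherwise $\mu_e<t$, and Claim~1 gives (ii).

Finally let $f$ be random and fix $I$. By (a) and Claim~2, alternative (i) has
probability at most $2B/d^t$. Given $y_I(f)$, the set $N(S_0\cup y_I(f))$ is
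fixed and carries at most $B$ guesses, while $z(f)$ is uniform. So (ii) has
probability at most $B/|\Lambda|\le B/d^t$. There are at most $M^t$ sets $I$,
and therefore
\[
1\le M^t\cdot\frac{3B}{d^t}=\frac{3B}{4^t}<1,
\]
a contradiction.\qed

We now associate a graph with a pure program computing $\Psi$. Fix $x$ with
$n=|x|\ge2$, and use the notation of Section~\ref{psi}. The {\em null run} of a
procedure is the sequence of calls which it gives when every answer is $0$. The
number which it then returns, if any, is its {\em null value}.

For $r\le n$ and $j\le m$ let $Y_{r,j}=\{\langle r,j,W\rangle:W\in\Fq^{\,r}\}$,
and let $Y$ be the union of these sets. The vertices of the graph are the calls
and the natural numbers. The initial vertices are the calls in the null run of
$p_x$. For each call $c$ and each $y\in Y$, edges labelled $y$ lead from $c$ to
every call in the null run of $p_{c,y}$, and to the null value of $p_{c,y}$ if
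it exists.

Guesses lie in $\Lambda=\Fq[X]/(X^n)$. A call $c$ with $u_c=u_r(f)$ for some
$r>n$ has the guess $f\bmod X^n$, which is determined by $u_c$. The number
$\hat f$ also has the guess $f\bmod X^n$. No other vertex has a guess. Put
\[
S_f=\{y_{r,j}(f): r\le n,\ j\le m\}.
\]

\begin{lemma}\label{runs}{\sl
\begin{enumerate}
\item For every $S\subseteq Y$, the cost of the program on $(\zeta_S,x)$ is at
least $|N(S)|/(|S|+1)$.
\item For every $f\in\Omega$, some vertex in $N(S_f)$ has the guess
$f\bmod X^n$.
\end{enumerate}
}\end{lemma}
\PF The program computes $\Psi$, so its run on $\zeta_S$ terminates. Every
answer is $0$, and executing a call $c$ runs $p_{c,y}$ to completion for all
$y\in S$. By induction along paths, every call in $N(S)$ is executed. Each of
these calls has edges with labels in $S$ to at most $|S|$ numbers, and no edges
leave a number. This proves the first part. Since the zero functional has no
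witness, we also see that the null value of $p_x$ is $0$.

For the second part, define a tree $\alpha_f$ as follows. At the root $u_r(f)$,
for $1\le r\le k$, it asks $y_{r,1}(f),\ldots,y_{r,m}(f)$. It then answers $1$
if one of the replies was $\hat f$, and $0$ otherwise. At every other root it
answers $0$ at once. The polynomial $f$ is a witness for the functional of this
tree, so the program returns $1$ on $\alpha_f$. Hence not all answers in this
run are $0$, and some question receives the reply $\hat f$.

Consider the first moment in the run at which either a question receives the
reply $\hat f$, or the execution of a call with $u_c=u_r(f)$ and $r>n$ begins.
Up to that moment every answer has been $0$, and every question has been in
$S_f$. So every procedure started so far has followed its null run. The
unfinished calls therefore form a path from an initial vertex with labels in
$S_f$. In the first case, one more such edge leads to the number $\hat f$. In
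the second case, the path ends at the call which is beginning. In both cases we
reach a vertex with the guess $f\bmod X^n$.\qed

The main results follow from these four lemmas.

\begin{theorem}\label{fast}{\sl
The functional $\Psi$ is computable on trees in time polynomial in $|x|$ and
$D=\|\alpha\|(w,\lambda e.w)$, where $w=w(|x|)$.
}\end{theorem}
\PF The machine works in rounds $r=1,\ldots,k$. In round $r$, for each of the
$q^r$ polynomials $h$ of degree less than $r$, it conducts the dialogue with
$(\langle r,h\rangle,\zero)$. It forms the set $E_h$ of all $W\in\Fq^{\,r}$ such
that $\langle r,j,W\rangle$ is asked in this dialogue for some $j$.

The round {\em succeeds} if $|E_h|<k^r$ for all $h$. In that case the machine
applies Lemma~\ref{list} to each $E_h$, takes the members of the resulting lists
as {\em candidates}, and starts no further round. If no round succeeds, all
elements of $\Omega$ are candidates. Finally the machine tests each candidate
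against the definition of a witness, which takes at most $2km$ dialogues. It
outputs $1$ if one of them passes, and $0$ otherwise.

Every witness $f$ is a candidate. Indeed, $\delta_{r,j,f}$ differs from $\zero$
only at $y_{r,j}(f)$, and $F(u_r(f),\cdot)$ distinguishes these two functions.
So the dialogue with $(u_r(f),\zero)$ must ask $y_{r,j}(f)$. Thus for
$h=f\bmod X^r$ we have $W_{r,j}(f)\in E_h$ for all $j$, and Lemma~\ref{list}
lists $f$ if round $r$ succeeds.

All dialogues used have $|u|\le w$ and $|g|\le w$, so their length is at most
$D$. In particular $|E_h|\le D$. If round $r$ fails, then $k^r\le D$ and so
$q^r\le D^6$. Hence $q^r\le qD^6$ in every round which is entered, and
$|\Omega|=q^k\le D^6$ if all rounds fail. There are at most $(qD^6)^2$
candidates, and the total time is polynomial in $|x|$ and $D$.\qed

\begin{theorem}\label{slow}{\sl
There are a polynomial $p$ and a number $n_0$ with the following property. For
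every pure program computing $\Psi$ and every $x$ with $|x|\ge n_0$, there is a
set $S$ of at most $p(|x|)$ numbers, each of length at most $p(|x|)$, such that
the cost on $(\zeta_S,x)$ is at least $2^{|x|}$. In particular, no third order
polynomial bounds the cost of a pure program for $\Psi$.
}\end{theorem}
\PF Apply Lemma~\ref{graph} to the graph of the program, with $t=n$, with the
$M=nm$ sets $Y_{r,j}$, and with $z(f)=f\bmod X^n$. Since $4M=4nk^3\le k^5<q$, we
have $|\Lambda|=q^n\ge(4M)^n$. Hypothesis (a) is Lemma~\ref{indep}, and
hypothesis (b) is the second part of Lemma~\ref{runs}.

As $|\Omega|=q^k$ and $|Y|\le Mq^n$, the number $K$ is bounded by a polynomial
in $n$. So there is a set $S\subseteq Y$ with $|N(S)|\ge4^n/3$ and
$|S|\le p(n)$, where $p\ge w$ is a polynomial which does not depend on the
program. By the first part of Lemma~\ref{runs}, the cost on $(\zeta_S,x)$ is at
least
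\[
\frac{4^n}{3(p(n)+1)},
\]
which exceeds $2^n$ for large $n$.

For the last statement, note that for monotone $\ell$ and all $a$,
\[
\|\zeta_S\|(a,\ell)\le 1+p(n)\bigl(p(n)+\ell(p(n))+1\bigr).
\]
By induction on its construction, a third order polynomial evaluated at
$\|\zeta_S\|$ is therefore bounded by an ordinary polynomial in $n$ and its free
number variables.\qed

\begin{theorem}\label{simul}{\sl
Suppose that a machine computes $\Phi(F,x)$ from every tree $\alpha$ for every
continuous $F$, in time $T(\alpha,x)$. Then a pure program with computable
procedures computes $\Phi$ at cost $2^{O(T(\alpha,x))}$.
}\end{theorem}
\PF Fix $x$. A {\em record} consists of a time bound, written in unary, and a
finite list of oracle responses on which the machine halts within that bound,
having read all of them. The responses must form a finite part of a tree: a node
inspected twice gets the same response, and no question is repeated along a
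branch. Being a record is decidable. List the records as $R_1,R_2,\ldots$ in
order of length.

Each answer node in a record gives a {\em leaf} $(u,\sigma,v)$. Here $u$ is its
root, $\sigma$ is the finite function formed by the questions and replies on its
branch, and $v$ is the answer. Say that $F$ {\em fits} the record if
$F(u,g)=v$ for each of its leaves $(u,\sigma,v)$ and all $g\supseteq\sigma$. If
a continuous $F$ fits a record, then $\Phi(F,x)$ is the output of that record.
To see this, extend the record to a tree for $F$: wherever a dialogue leaves the
record, continue with any tree for $F$, omitting the questions whose replies are
already known.

Two leaves {\em clash} if they have the same root, compatible finite functions
and different answers. Leaves of a single record never clash. If no leaf of
$R_i$ clashes with a leaf of $R_j$, then some continuous functional fits both:
give it the prescribed values on the finitely many clopen sets concerned, and
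the value $0$ elsewhere. So in this case $R_i$ and $R_j$ have the same output.

Let $\overline\rho$ be the extension of a finite function $\rho$ by zeros. The
routine ${\rm Test}(i)$ {\em passes} if all the following checks succeed.
\begin{enumerate}
\item For each leaf $(u,\tau,v)$ of $R_i$, and each leaf $(u,\sigma,v')$ of an
earlier record with $\sigma$ compatible with $\tau$, check that
$F(u,\overline{\sigma\cup\tau})=v$.
\item For each leaf $L=(u,\sigma,v)$ of $R_i$, check that $F(u,g_{i,L})=v$.
\end{enumerate}
Here $g_{i,L}(y)$ is the following procedure. If $\sigma(y)$ is defined, return
it. Otherwise run ${\rm Test}(i+1),{\rm Test}(i+2),\ldots$ until some
${\rm Test}(j)$ passes. If a leaf of $R_j$ clashes with $L$, take the first such
leaf $(u,\tau,v')$ and return $\overline{\sigma\cup\tau}(y)$. If none does,
return $0$. The main procedure finds the least $i$ for which ${\rm Test}(i)$
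passes, and returns the output of $R_i$.

Let $\alpha$ be a tree for $F$, let $T=T(\alpha,x)$, and let $R_{i_0}$ be the
record of the machine's run on $\alpha$. It has length $O(T)$, so
$i_0\le2^{O(T)}$. In ${\rm Test}(i_0)$ every dialogue follows a branch of
$\alpha$ to a leaf of $R_{i_0}$, and asks only questions on that branch. So this
test passes without starting another one. By downward induction on $i<i_0$, each
$g_{i,L}$ is total and starts no test beyond $i_0$, and hence ${\rm Test}(i)$
terminates.

Suppose that $i<j\le i_0$ are consecutive indices whose tests pass, and that a
leaf $L=(u,\sigma,v)$ of $R_i$ clashes with a leaf of $R_j$. Let $(u,\tau,v')$
be the first such leaf. Then $g_{i,L}=\overline{\sigma\cup\tau}$. The value of
$F(u,g_{i,L})$ is $v$ by the second check in ${\rm Test}(i)$, and it is $v'$ by
the first check in ${\rm Test}(j)$. This is impossible, so $R_i$ and $R_j$ have
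the same output. It follows that the main procedure returns the output of
$R_{i_0}$, which is $\Phi(F,x)$.

Each executed call is specified by one or two leaves of the records
$R_1,\ldots,R_{i_0}$, and each of these records has $O(T)$ leaves. So there are
$2^{O(T)}$ distinct calls.\qed

\begin{theorem}\label{cons}{\sl
Every closed simply typed $\lambda$-term of type level at most two, built from
$\Psi$ and constants for basic feasible functionals of level at most two,
denotes a basic feasible functional. In particular, this holds for terms of
${\rm PV}^\omega$ extended by $\Psi$.
}\end{theorem}
\PF First let $G(\vec f,\vec z,u,g)$ be basic feasible. We show that
\begin{equation}\label{subst}
\Psi\bigl(\lambda u\,g.\,G(\vec f,\vec z,u,g),\,x\bigr)
\end{equation}
is a basic feasible functional of $\vec f,\vec z,x$. By the theorem of Kapron
and Cook, a machine computes $G$ in time bounded by a second order polynomial.
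Fix $\vec f$ and $\vec z$, and answer repeated queries to $g$ from a table. The
machine then defines a tree $\alpha$ for $\lambda u\,g.\,G(\vec f,\vec z,u,g)$.

Both $\|\alpha\|(w,\lambda e.w)$ and the time needed to simulate a dialogue with
$|u|\le w$ and $|g|\le w$ are bounded by a second order polynomial in
$|\vec f|,|\vec z|,|x|$. The machine of Theorem~\ref{fast} conducts only such
dialogues. So (\ref{subst}) is computable in second order polynomial time, and
is basic feasible by the same theorem of Kapron and Cook.

Now put the given term in $\eta$-long normal form. Its type has level at most
two and its constants have level at most three, so all its variables have level
at most one. By induction, each subterm of type $\N$ denotes a basic feasible
functional of its free variables. If the head of the subterm is $\Psi$, use the
previous paragraph and composition. Otherwise use closure of the basic feasible
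functionals under composition and functional substitution \cite{Tow}.\qed

\section{The Bibliography}
\renewcommand{\refname}{\vspace{-2em}}
\begin{thebibliography}{99}

\bibitem{Ber} E.~R. Berlekamp, Factoring polynomials over large finite fields,
{\em Math. Comp.} 24 (1970), 713--735.

\bibitem{BJM} R. Bird, G. Jones and O. de Moor, More haste, less speed: lazy
versus eager evaluation, {\em J. Funct. Programming} 7 (1997), 541--547.

\bibitem{BK} S.~R. Buss and B.~M. Kapron, Resource-bounded continuity and
sequentiality for type-two functionals, {\em ACM Trans. Comput. Logic} 3 (2002),
402--417.

\bibitem{Cob} A. Cobham, The intrinsic computational difficulty of functions, in
{\em Logic, Methodology and Philosophy of Science}, North-Holland, 1965, 24--30.

\bibitem{Cook} S.~A. Cook, Computability and complexity of higher type
functions, in {\em Logic from Computer Science}, Springer, 1992, 51--72.

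\bibitem{CU} S.~A. Cook and A. Urquhart, Functional interpretations of feasibly
constructive arithmetic, {\em Ann. Pure Appl. Logic} 63 (1993), 103--200.

\bibitem{Fer} H. F\'er\'ee, Game semantics approach to higher-order complexity,
{\em J. Comput. System Sci.} 87 (2017), 1--15.

\bibitem{GR} V. Guruswami and A. Rudra, Explicit codes achieving list decoding
capacity: error-correction with optimal redundancy, {\em IEEE Trans. Inform.
Theory} 54 (2008), 135--150.

\bibitem{GUV} V. Guruswami, C. Umans and S. Vadhan, Unbalanced expanders and
randomness extractors from Parvaresh--Vardy codes, {\em J. ACM} 56 (2009),
article 20.

\bibitem{HLL} D. Hillerstr\"om, S. Lindley and J. Longley, Effects for
efficiency: asymptotic speedup with first-class control, {\em Proc. ACM Program.
Lang.} 4, ICFP (2020); arXiv:2007.00605.

\bibitem{IS} A. Ignjatovic and A. Sharma, Some applications of logic to
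feasibility in higher types, {\em ACM Trans. Comput. Logic} 5 (2004), 332--350;
arXiv:cs/0204045.

\bibitem{IKR} R.~J. Irwin, B.~M. Kapron and J.~S. Royer, On characterizations of
the basic feasible functionals, Part II, manuscript, 2002.

\bibitem{KC} B.~M. Kapron and S.~A. Cook, A new characterization of type-2
feasibility, {\em SIAM J. Comput.} 25 (1996), 117--132.

\bibitem{Lon} J. Longley, When is a functional program not a functional
program?, in {\em Proc. ICFP 1999}, 1--7.

\bibitem{LN} J. Longley and D. Normann, {\em Higher-Order Computability},
Springer, 2015.

\bibitem{Meh} K. Mehlhorn, Polynomial and abstract subrecursive classes, {\em J.
Comput. System Sci.} 12 (1976), 147--178.

\bibitem{Nor} D. Normann, Computability over the partial continuous functionals,
{\em J. Symbolic Logic} 65 (2000), 1133--1142.

\bibitem{Pip} N. Pippenger, Pure versus impure Lisp, {\em ACM Trans. Program.
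Lang. Syst.} 19 (1997), 223--238.

\bibitem{Raz} A.~A. Razborov, Lower bounds on the monotone complexity of some
Boolean functions, {\em Soviet Math. Dokl.} 31 (1985), 354--357.

\bibitem{Ros} B. Rossman, The monotone complexity of $k$-clique on random
graphs, {\em SIAM J. Comput.} 43 (2014), 256--279.

\bibitem{Roy} J.~S. Royer, Semantics vs syntax vs computations: machine models
for type-2 polynomial-time bounded functionals, {\em J. Comput. System Sci.} 54
(1997), 424--436.

\bibitem{Seth} A. Seth, Turing machine characterizations of feasible functionals
of all finite types, in {\em Feasible Mathematics II}, Birkh\"auser, 1995,
407--428.

\bibitem{Tow} M. Townsend, Complexity for type-2 relations, {\em Notre Dame J.
Formal Logic} 31 (1990), 241--262.

\bibitem{YZ} T. Yamakawa and M. Zhandry, Verifiable quantum advantage without
structure, {\em J. ACM} 71 (2024).

\end{thebibliography}
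\end{document}
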